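\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}

\title{A Simpler Data Structure for Subpath Convex Hull Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A subpath hull query on a simple path $\pi$ of $n$ vertices asks for the convex
hull of the portion of $\pi$ between two given vertices. Wang [SoCG 2020] showed
that $O(n)$ space suffices for $O(\log n)$ query time, with $O(n)$ preprocessing
time once the vertices are sorted by $x$-coordinate. We give a simpler,
self-contained proof that uses only plain binary search trees and one merge
procedure. The new idea is to record, for a few hull edges, how far the path can
be extended before the edge leaves the hull. The proof also removes the sorting,
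so the total preprocessing time is $O(n)$.
\end{abstract}

\section{Introduction}

We study the following problem. A simple polygonal path $\pi$ with $n$ vertices
in the plane is to be preprocessed for \emph{subpath hull queries}. Such a query
names a subpath, and the answer is a representation of its convex hull on which
the usual binary searches (extreme vertices, tangents, intersections with a line,
and so on) take logarithmic time.

Guibas, Hershberger, and Snoeyink~\cite{GHS} introduced compact interval trees
for this problem. They obtained $O(\log n\log\log n)$ query time with $O(n)$
space, or $O(\log n)$ query time with $O(n\log\log n)$ space. Wagener's bridge
trees~\cite{Wagener} answer decomposable questions about a subpath hull in
logarithmic time; see the discussion in~\cite{Wang}. Wang~\cite[Theorem~1]{Wang}
achieved $O(n)$ space and $O(\log n)$ query time together, with $O(n)$
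preprocessing time after sorting. We know of no other proof of his theorem.

The obstacle is that the hulls of two consecutive subpaths may overlap. A nested
binary search merges them in $O(\log^2 n)$ time, and this is optimal for finding
the common tangents of two twice-crossing convex polygons stored in independent
arrays~\cite{GHS}. The same slow merge appears in the later dynamic structure of
Brewer, Brodal, and Wang~\cite{BBW}. Compact interval trees merge faster by
aligning all hulls with a common tree on the sorted vertices. Wang's proof
imports this machinery, including its merge algorithm, constant-time lowest
common ancestors, and a linear-time hull algorithm for simple paths. It then
uses two sizes of blocks, and a second copy of the structure inside each large
block.

\subparagraph{Our approach.}
We keep the nested binary search and need none of these ingredients. The inner
search only decides whether an edge of one hull survives in the merged hull. That
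takes two comparisons of indices if we know the edge's \emph{lifetime}, which is
essentially the longest subpath around the edge that stays below its line. We
compute lifetimes, by brute force, only for the $O(n/\log^3 n)$ edges created by
merging long subpaths. All other stored edges lie in the bottom $O(\log\log n)$
levels of their trees, where the nested search is cheap anyway. This proves
Wang's theorem, without presorting and without any general position assumption.

Several ingredients are borrowed. Merging subpath hulls by path
copying~\cite{DSST} is due to~\cite{GHS}. Storing extra prefixes and suffixes only
near the top of a decomposition, so that a query has few pieces,
follows~\cite{GH,GHS,Wang}. Lemma~\ref{lem:two} is a known fact~\cite{CG}, and
Lemma~\ref{lem:cut} is a variant of the observation behind Melkman's
algorithm~\cite{Melkman}. Maximal index windows in which a property holds are
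familiar from time-windowed problems~\cite{BCE,CP}. What we believe to be new is
their use on a sparse set of edges to speed up the merge.

\subparagraph{Outline.}
Section~\ref{sec:pre} defines the trees and proves the slow merge.
Section~\ref{sec:main} gives the data structure and the theorem.
Section~\ref{sec:end} concludes.

\section{Preliminaries}\label{sec:pre}

Let $p_0,\dots,p_{n-1}$ be the vertices of $\pi$ in order, where $n\ge 2$. We
identify a subpath with its vertex set and with its interval of indices. Two
subpaths are \emph{consecutive} if they share no vertex and their union is a
subpath. We work on a RAM with constant-time arithmetic on coordinates. We discuss
upper hulls; lower hulls are handled by reflection.

View a point $p$ as the linear function $p(s)=x(p)\,s+y(p)$, and let
$E_A(s)=\max_{p\in A}p(s)$. From left to right, the linear pieces of $E_A$
correspond to the vertices of the upper hull of $A$, and its breakpoints
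correspond to the edges. The breakpoint of an edge, which is its negated slope, is
its \emph{key}.

To avoid ties, we compare vertices at the \emph{positions} $s^-$ and $s^+$ (just
before and just after a real number $s$) and $\pm\infty$. At each position the
vertices are strictly ordered, and a comparison takes $O(1)$ time. The largest
vertex of $A$ is the \emph{winner} of $A$ there. By linearity, a vertex that wins
at two positions wins at all positions between them.

\subparagraph{Hull trees.}
A \emph{hull tree} $T(A)$ is a binary search tree whose leaves are the upper hull
vertices of $A$, from left to right. Each internal node has two children and
points to a record for the hull edge joining its two subtrees; its key is the key
of that edge. Every node stores its height and the smallest and largest path index
among its leaves. The \emph{cell} of the root is $\mathbb R$, and the key of a node
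splits its cell into the two open cells of its children. The winner at a position
in the cell of a node is found by one descent from that node. We never rebalance
a tree.

A tree of height $h$ can be \emph{clipped} to $(-\infty,\beta)$ in $O(h+1)$ time,
without altering it. If the root is a leaf, return it. If its key is at least
$\beta$, return the clipped left subtree. Otherwise, return a copy of the root
with the same left subtree and the clipped right subtree. Doing this on both
sides clips the tree to any open interval. A copy shares the edge record of its
original, and its height is no larger.

\subparagraph{Switches.}
Let $A$ and $B$ be consecutive subpaths. At a given position, the one that
contains the winner of $A\cup B$ \emph{leads}. A real number $\sigma$ is a
\emph{switch} if the leaders at $\sigma^-$ and $\sigma^+$ differ. In that case
$E_A(\sigma)=E_B(\sigma)$ by continuity.

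\begin{lemma}\label{lem:two}
Two consecutive subpaths have at most two switches.
\end{lemma}
\begin{proof}
Three switches would give four distinct vertices, in order along the upper hull
of $A\cup B$, that belong alternately to $A$ and $B$. The curves $A$ and $B$ would
then connect interleaved pairs of boundary points within a convex polygon. By the
Jordan curve theorem they would meet, but $\pi$ is simple.
\end{proof}

Suppose that $A$ precedes $B$. Take the leaf of $T(A)$ with the largest index and
the leaf of $T(B)$ with the smallest index. We call the finite endpoints of their
cells \emph{cuts}. There are at most four cuts, and one descent in each tree
finds them.

\begin{lemma}\label{lem:cut}
If $\sigma_1<\sigma_2$ are switches, then $[\sigma_1,\sigma_2]$ contains a cut.
\end{lemma}
\begin{proof}
Reversing $\pi$ if necessary, assume that the leaders are $A,B,A$ in this order.
Let $t$ be the leaf of $T(A)$ with the largest index, and let $C$ be its cell.
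Then $C$ does not contain $[\sigma_1,\sigma_2]$, for otherwise $t$ would be the
winner of $A\cup B$ at $\sigma_1^-$ and $\sigma_2^+$ but not between them.

So if the lemma fails, the closure of $C$ is disjoint from $[\sigma_1,\sigma_2]$.
Split $A\cup B$ into the subpath $X$ strictly before $t$ and the remaining subpath
$Y$. The winners of $A\cup B$ at $\sigma_1^-$ and $\sigma_2^+$ are leaves of
$T(A)$ other than $t$, so they are in $X$. The winner at $\sigma_1^+$ is in
$B\subseteq Y$, and the winner on $C$ is $t\in Y$. Thus $X$ and $Y$ have at least
three switches, contradicting Lemma~\ref{lem:two}.
\end{proof}

\begin{lemma}\label{lem:merge}
Given hull trees of height at most $h$ for consecutive subpaths $A$ and $B$, we
can build $T(A\cup B)$, of height at most $h+2$, in $O(h^2+1)$ time without
altering them. Apart from at most two new nodes, whose edges we call
\emph{bridges}, every node of the result is an input node or a copy of no larger
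height.
\end{lemma}
\begin{proof}
Compute the leaders at $\pm\infty$ and on both sides of each cut. This reveals the
switches that are cuts. By Lemma~\ref{lem:cut}, each of the open intervals into
which the cuts divide $\mathbb R$ contains at most one switch. So it contains one
exactly when the leaders at its two ends differ.

Let $(\alpha,\beta)$ be such an interval, with switch $\sigma$. Start a pointer at
the root of each tree. We maintain that $\alpha<\sigma\le\beta$ and that
$(\alpha,\beta)$ lies in the cells of both current nodes. Until both nodes are
leaves, take the one of \emph{larger height} (either, in a tie), let $\kappa$ be
its key, and do the following.
\begin{enumerate}
\item If $\alpha<\kappa<\beta$, \emph{test} the node: find the leader at
$\kappa^+$ by descending from the two current nodes and comparing the two winners.
If it is the leader at the left end of the interval, then $\kappa<\sigma$ and we
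set $\alpha=\kappa$. Otherwise we set $\beta=\kappa$.
\item Now $\kappa\notin(\alpha,\beta)$. Move to the child whose cell contains
$(\alpha,\beta)$.
\end{enumerate}
The search ends at leaves $u\in A$ and $v\in B$. By continuity
$u(\sigma)=E_A(\sigma)=E_B(\sigma)=v(\sigma)$, which determines $\sigma$ because
$u\ne v$.

The switches divide $\mathbb R$ into at most three intervals. Clip the leader's
tree to each of them, and join the results under one new node per switch
$\sigma$. The edge of that node connects the winners of $A\cup B$ at $\sigma^-$
and $\sigma^+$. This yields $T(A\cup B)$.

Everything except the tests takes $O(h+1)$ time. The tested nodes lie on at most
two root-to-leaf paths in each tree. Testing a node of height $g$ takes $O(g)$
time, since the other current node has height at most $g$. The time bound
follows.
\end{proof}

\section{Subpath Convex Hull Queries}\label{sec:main}

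We first use Lemma~\ref{lem:merge} as it stands, which gives $O(\log^2 n)$ query
time. We then speed up the tests and change nothing else.

\subsection{A decomposition of the path}

Let $b$ be the smallest power of two with $b\ge\log^4 n$. An index interval
$[k2^\ell,(k+1)2^\ell)$ is \emph{dyadic}, and a dyadic interval of length $b$ is a
\emph{block}. Any interval of length $m$ splits greedily into $O(1+\log m)$ dyadic
ones. A subpath is \emph{canonical} if it is dyadic, or if it is a prefix or
suffix of a dyadic interval and consists of whole blocks. It is \emph{long} if it
has more than $b$ vertices, and \emph{short} otherwise. Short canonical subpaths
are dyadic.

We build hull trees for all canonical subpaths, bottom-up, and keep their roots in
arrays. Let $R$ be canonical with $|R|\ge2$, and let $D$ be the dyadic interval of
length $2^{\lceil\log|R|\rceil}$ of which it is a prefix or suffix. The midpoint
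of $D$ splits $R$ into two canonical subpaths of length at most $|D|/2$, and we
merge their trees. By induction, $T(R)$ has height at most
$2\lceil\log|R|\rceil$.

The short subpaths take $\sum_\ell (n/2^\ell)\cdot O(\ell^2+1)=O(n)$ time. There
are $O(n/b)$ long canonical subpaths for each length of $D$, hence
$O(n/\log^3 n)$ in all, and each takes $O(\log^2 n)$ time. So the total time and
space are $O(n)$.

\subsection{A preliminary query algorithm}\label{sec:query}

\begin{description}
\item[Case 1: the query has fewer than $2b$ vertices.]
Split it into $O(\log b)$ dyadic subpaths, all of them short, and merge their
trees one after another. All heights remain $O(\log b)$, so the time is
$O(\log^3 b)=O(\log n)$.

\item[Case 2: the query has at least $2b$ vertices.]
Let $M$ be the union of the blocks that it contains. Each of the two leftover ends
has fewer than $b$ vertices, and Case~1 gives its tree if it is nonempty. If $M$
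is a single block, it is canonical. Otherwise, the midpoint of the shortest dyadic
interval containing $M$ splits $M$ into two canonical subpaths. Thus in
$O(\log n)$ time we have at most four trees of height $O(\log n)$. We combine them
by at most three \emph{final merges}.
\end{description}

Only the tests in the final merges can take more than $O(\log n)$ time in total.

\subsection{Reducing the query time to $O(\log n)$}

Consider a hull edge with key $\kappa$ and right endpoint $v$. Its \emph{lifetime}
is the maximal subpath of $\pi$ that contains $v$ and has no vertex larger than
$v$ at $\kappa^+$. It depends only on the edge, and not on the tree in which the
edge occurs.

\begin{observation}\label{obs:life}
Let $A$ and $B$ be consecutive, in either order, and let $e$ be an edge of $T(A)$
with key $\kappa$. Then $A$ leads at $\kappa^+$ if and only if $A\cup B$ is
contained in the lifetime of $e$.
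\end{observation}
\begin{proof}
The right endpoint of $e$ is the winner of $A$ at $\kappa^+$. Both conditions say
that it is also the winner of $A\cup B$ there.
\end{proof}

After building all canonical trees, we compute the lifetimes of the at most two
bridges created for each \emph{long} canonical subpath. We find each end of a
lifetime by binary search on the index. One step asks whether $v$ is the winner at
$\kappa^+$ of a subpath that starts or ends at $v$. We answer it in $O(\log^2 n)$
time by descending the trees of the dyadic pieces of that subpath. Hence a
lifetime costs $O(\log^3 n)$ time, and all $O(n/\log^3 n)$ of them cost $O(n)$.

Each lifetime is written in the record of its edge, where all copies of the node
see it. Call an internal node \emph{fast} if its edge has a recorded lifetime, and
\emph{slow} otherwise. From now on, we test a fast node in $O(1)$ time by
Observation~\ref{obs:life}.

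\begin{lemma}\label{lem:fast}
Each final merge takes $O(\log n)$ time.
\end{lemma}
\begin{proof}
In the at most four trees of Case~2, every slow node has height $O(\log b)$. For
the two ends and for short canonical subpaths, the whole tree has this height. For
long canonical subpaths the same bound follows by induction, because the new nodes
are fast and copying does not increase heights. The bound therefore also holds in
the inputs of each final merge, with at most four exceptions: the nodes holding
bridges made by earlier final merges.

Now consider the tests along one root-to-leaf path. There are $O(\log n)$ fast
nodes, and each costs $O(1)$. Each exceptional node costs $O(\log n)$. Heights
strictly decrease along the path, so there are $O(\log b)$ other slow nodes, and
each costs $O(\log b)$. The sum is $O(\log n+\log^2 b)=O(\log n)$. The lemma
follows from the last paragraph of the proof of Lemma~\ref{lem:merge}.
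\end{proof}

\subparagraph{Wrapping up.}
In the language of~\cite{GHS,Wang}, a compact interval tree is obtained from a
\emph{reference tree}, whose leaves are points in $x$-order, by storing each hull
edge at the lowest common ancestor of its endpoints and dropping the nodes that
store nothing. A hull tree already stores each edge at that ancestor, and no
internal node is empty. It is thus a compact interval tree that serves as its own
reference tree. The reference trees in~\cite{Wang} are complete trees fixed in
advance (that of $\pi$ or that of a block, depending on the query), while ours
comes with the answer. Searching the hull only requires that its height be
$O(\log n)$.

\begin{theorem}\label{thm:main}
A simple path of $n$ vertices in the plane can be preprocessed in $O(n)$ time and
space, without sorting, so that a subpath hull query takes $O(\log n)$ time. The
query returns the convex hull $K$ of the subpath as a pair of hull trees (compact
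interval trees, as above) of height $O(\log n)$. Binary searches on $K$ therefore
take $O(\log n)$ time each. In particular, within this bound we can
\begin{enumerate}
\item test whether $K$ contains a given point;
\item find the tangents to $K$ from a given point outside it;
\item find a vertex of $K$ that is extreme in a given direction;
\item intersect $K$ with a given line;
\item test whether $K$ meets a given convex polygon $Q$ that supports binary
search, and if it does not, find their outer and inner common tangents.%
\footnote{As usual, searching $Q$ itself adds $O(\log|Q|)$ time.}
\end{enumerate}
The vertices of $K$ can be listed in time linear in their number.
\end{theorem}

\begin{proof}
The bounds on preprocessing, query time, and height were shown above. A traversal
lists the vertices in linear time, since every internal node has two children.
Operations 1--5 are classical searches (see~\cite{DK,GHS,OvL}). We recall them to
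show that they need no balance condition other than small height.

Operation~1 is a descent by $x$-coordinate in each tree, as is operation~4 for a
vertical line. Operation~3 is a descent by key. For operation~2 with a point $q$,
we find the ends of the chain of edges visible from $q$. Along the upper or lower
hull, visibility is monotone on each side of $x(q)$, so two descents per tree
suffice. Operation~4 is similar, because height above the line is monotone on each
side of an extreme vertex given by operation~3.

For operation~5, let $f_1$ and $f_2$ be nondecreasing functions. Suppose that each
is linear on the leaf cells of a search tree and can be evaluated at the keys of
that tree in $O(1)$ time. Then $z=\inf\{s:f_1(s)+f_2(s)\ge0\}$ can be found in
time linear in the two heights. Indeed, let the current keys be
$\kappa_1\le\kappa_2$, say. If $f_1(\kappa_1)+f_2(\kappa_2)<0$ then
$z\ge\kappa_1$, and otherwise $z\le\kappa_2$, so one pointer can descend. Once a
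pointer reaches a leaf, an ordinary descent in the other tree finishes the search.

Let $F_A(s)=\min_{p\in A}p(s)$, which the lower tree represents. If no vertical
line separates $K$ and $Q$, they are disjoint exactly when one of the convex
functions $E_K-F_Q$ and $E_Q-F_K$ takes a negative value. Applying the search to
the right derivatives of the two terms minimizes each function, and so finds a
strictly separating line if there is one. Move the coordinates so that this line
is the $y$-axis, with $K$ on its left. The new upper and lower hulls consist of
$O(1)$ arcs of the old boundaries, so we get their trees by clipping and joining,
and compute keys from edges when needed. Now $E_K$ and $F_K$ are decreasing, while
$E_Q$ and $F_Q$ are increasing. The four common tangents are the crossings of one
of the former with one of the latter, and the same search finds each of them.
\end{proof}

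\section{Concluding Remarks}\label{sec:end}

The applications in~\cite{Wang}, including ray-shooting among lines, access a
subpath hull only through the operations of Theorem~\ref{thm:main}. The present
structure can therefore be substituted in all of them. The spanning paths and
partition trees that the ray-shooting results also need are a separate matter,
which we have not revisited.

\end{document}
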